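\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}

\def\calL{{\mathcal L}}\def\calH{{\mathcal H}}\def\calM{{\mathcal M}}
\def\calN{{\mathcal N}}\def\calG{{\mathcal G}}\def\calK{{\mathcal K}}
\def\calP{{\mathcal P}}\def\calQ{{\mathcal Q}}\def\calR{{\mathcal R}}
\def\calS{{\mathcal S}}\def\calO{{\mathcal O}}
\def\abar{\overline a}\def\bbar{\overline b}\def\cbar{\overline c}
\def\dbar{\overline d}\def\mbar{\overline m}\def\ubar{\overline u}
\def\vbar{\overline v}\def\xbar{\overline x}\def\ybar{\overline y}
\def\zbar{\overline z}
\def\phi{\varphi}
\DeclareMathOperator{\tp}{qftp}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
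\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[Exact jumps in the penultimate range]{Exact jumps in the penultimate range of speeds of hereditary properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laskowski and Terry described the speeds of hereditary properties in finite relational languages below $n^{(1-o(1))n}$. We determine the exact least speed above this threshold in every arity $r\geq2$: for large $n$, it is the number of partitions of $\{1,\dots,n\}$ whose parts have size $1$ or at least $r$. We also determine the exact least speed which is not of the form $o(1)^n\,n!$. It is $n!$ for binary languages and the number of linear forests for graphs. For $r\geq3$ it is the speed of an explicit property of $r$-uniform hypergraphs, and equals $\gamma_r^n\,n!\,e^{\Theta(\sqrt n)}$, where $\gamma_r=((r-1)!)^{-1/(r-1)}$. Finally, we show that oscillation begins at this point: the possible pairs of lower and upper growth constants are $(0,0)$ and all $(\alpha,\beta)$ with $\gamma_r\leq\alpha\leq\beta\leq\infty$.
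\end{abstract}

\maketitle

\section{Introduction}

Let $\calL$ be a \emph{finite relational} language, meaning a finite set of relation and constant symbols. A class $\calH$ of finite $\calL$-structures is a \emph{hereditary $\calL$-property} if every structure which embeds in a member of $\calH$ belongs to $\calH$. Writing $\calH_n$ for the set of members with universe $[n]$, the \emph{speed} of $\calH$ is $n\mapsto|\calH_n|$. Scheinerman and Zito \cite{SZ} discovered that the speeds of graph properties fall into widely separated ranges, and Balogh, Bollob\'as and Weinreich \cite{BBW1,BBW2,BBW3} analysed these ranges in detail. Laskowski and Terry carried much of this analysis over to all finite relational languages.

\begin{Theorem}[{\cite[Theorem 1.3]{LT}}]\label{thm:LT}
For every finite relational $\calL$, each hereditary $\calL$-property $\calH$ satisfies one of the following.
\begin{enumerate}
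\item For large $n$, $|\calH_n|=\sum_{i=1}^kp_i(n)i^n$, where $p_1,\dots,p_k$ are rational polynomials.
\item $|\calH_n|=n^{(1-1/k+o(1))n}$ for some integer $k\geq2$.
\item $|\calH_n|\geq n^{(1-o(1))n}$.
\end{enumerate}
\end{Theorem}

In arity $r$, a speed in case (3) is either $2^{\Theta(n^r)}$ or at most $2^{n^{r-\epsilon}}$ for some $\epsilon>0$ \cite{Terry}. The latter speeds make up the \emph{penultimate range}. For graphs, two more precise results are known about the bottom of this range. Let $B_n$ denote the number of partitions of $[n]$.

\begin{Theorem}[\cite{BBW3,BBH}]\label{thm:graphs}
Suppose $\calH$ is a hereditary graph property with $|\calH_n|\geq n^{(1-o(1))n}$.
\begin{enumerate}
\item For large $n$, $|\calH_n|\geq B_n$.
\item If $\calH$ has bounded shrub-depth, then $(|\calH_n|/n!)^{1/n}\to0$. Otherwise $|\calH_n|>n!/10^n$ for large $n$.
\end{enumerate}
\end{Theorem}

Part (1) is from \cite{BBW3}, and a general analogue is requested in \cite{LT}. Part (2) was proved by Bodor, Braunfeld and Hanson \cite{BBH}, using M\"ahlmann's obstructions to bounded shrub-depth \cite{Mah}. They expected a gap of the same kind for relational structures. Earlier, Bernardi, Noy and Welsh \cite{BNW} had shown that no minor-closed graph class has speed $(c+o(1))^nn!$ with $0<c<1$.

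The goal of this paper is to find the exact extremal function for both of these jumps in every arity, and to describe what happens above the second. The extremal properties are the following classes of $r$-uniform hypergraphs, or \emph{$r$-graphs}.

\begin{Definition}\label{def:extremal}
Fix $r\geq2$. Let $\calK^r$ be the class of disjoint unions of complete $r$-graphs and isolated vertices. Its speed is the number $B^r_n$ of partitions of $[n]$ in which every part has size $1$ or at least $r$.

The \emph{block path} is the $r$-graph whose vertices are divided into \emph{blocks} $Z_i$, $i\in\mathbb Z$, of size $r-1$, and whose edges are the sets $Z_i\cup\{z\}$ with $z\in Z_{i+1}$. Let $\calP^r$ be the class of its finite induced subgraphs, and let $P^r_n$ be the speed of $\calP^r$.
\end{Definition}

Thus $B^2_n=B_n$, and $\calP^2$ is the class of linear forests. We will see that
$$
P^r_n=\gamma_r^n\,n!\,e^{\Theta(\sqrt n)},\qquad\text{where }\gamma_r=((r-1)!)^{-1/(r-1)}.
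$$
Our main result is the following.

\begin{Theorem}\label{thm:main}
Suppose $r\geq2$, $\calL$ is a finite relational language of arity at most $r$, and $\calH$ is a hereditary $\calL$-property. Then exactly one of the following holds.
\begin{enumerate}
\item For large $n$, $|\calH_n|=\sum_{i=1}^kp_i(n)i^n$, where $p_1,\dots,p_k$ are rational polynomials.
\item $|\calH_n|=n^{(1-1/k+o(1))n}$ for some integer $k\geq2$.
\item For large $n$, $|\calH_n|\geq B^r_n$, and $(|\calH_n|/n!)^{1/n}\to0$.
\item For large $n$, $|\calH_n|\geq\min\{n!,P^r_n\}$.
\end{enumerate}
If $\calH$ is a graph property in case (4), then $|\calH_n|\geq P^2_n$ for large $n$.
\end{Theorem}

All of these lower bounds are attained with equality for every large $n$. The bound in (3) is attained by $\calK^r$. The bound in (4) is attained by $\calP^r$ when $r\geq3$, and by the linear orders when $r=2$. For graphs, the theorem replaces $n!/10^n$ in Theorem \ref{thm:graphs} by the optimal function: no hereditary class of unbounded shrub-depth is slower than the linear forests.

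The jump to the Bell numbers therefore holds in every binary language, and fails in every higher arity. (The remark on transitive tournaments following \cite[Problem 1.6]{LT} has the inequality between $n!$ and $B_n$ reversed. That example is extremal for case (4).) By contrast, when one counts orbits of $\omega$-categorical structures, the corresponding bounds are $B_n$ and $n!/n^{O(1)}$ regardless of the language \cite{BBH}.

Define the \emph{lower} and \emph{upper growth constants} of $\calH$ to be the $\liminf$ and $\limsup$ of $(|\calH_n|/n!)^{1/n}$. Our second theorem shows that Theorem \ref{thm:main} gives the only restriction on these numbers.

\begin{Theorem}\label{thm:spectrum}
For $r\geq2$ and $0\leq\alpha\leq\beta\leq\infty$, the following are equivalent.
\begin{enumerate}
\item Some hereditary property in a finite relational language of arity at most $r$ has lower growth constant $\alpha$ and upper growth constant $\beta$.
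\item Some hereditary property of $r$-graphs has these growth constants.
\item Either $\alpha=\beta=0$ or $\alpha\geq\gamma_r$.
\end{enumerate}
\end{Theorem}

The oscillating examples of \cite{BBW2,LT} exclude jumps above $n^{(1+\epsilon)n}$ in the penultimate range. Our examples extend this down to the jump in case (4).

\begin{Corollary}\label{cor:nojump}
Suppose $r\geq2$, $\epsilon>0$, and $(\gamma_r+\epsilon)^nn!\leq f(n)\leq2^{n^{r-\epsilon}}$ for large $n$. Assume $\log f(n)/(n\log n)$ has a limit in $[1,\infty]$. Then some hereditary property of $r$-graphs has speed less than $f(n)$ for infinitely many $n$, and greater than $f(n)$ for infinitely many $n$.
\end{Corollary}

The proof of Theorem \ref{thm:main} uses local stability theory. Properties in which an atomic formula has the order property are counted directly. For the others, we attach a hypergraph to each elementary pair of infinite models, recording which small sets fail to split into independent pieces. The idea of decomposing a model into independent pieces over a submodel goes back to Baldwin and Shelah \cite{BS}; see also \cite{BL,Lach}. The division into orders, long paths and trees of bounded height follows the pattern found for graphs in \cite{Mah}. The constant $\gamma_r$ comes from an elementary fact, Lemma \ref{lem:orbits}: in a vertex-minimal connection between two points by edges of size at most $r$, the automorphisms fixing the two points have orbits of size at most $r-1$. Analysing near equality in this lemma leads to the block path.

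We close with what remains open. We find the least speeds, but we do not list all the inclusion-minimal properties of the penultimate range, as \cite[Problem 1.6]{LT} asks. Also, Corollary \ref{cor:nojump} leaves room for jumps in the subexponential factor just above $P^r_n$.

\begin{Question}
What are the possible orders of magnitude of $\log(|\calH_n|/(\gamma_r^nn!))$ for properties of arity $r$ whose growth constants both equal $\gamma_r$?
\end{Question}

\subsection{Notation and outline}

Section \ref{sec:extremal} contains estimates for $B^r_n$ and $P^r_n$. Section \ref{sec:unstable} treats unstable properties. In Section \ref{sec:stable} we define the dependence hypergraphs of a stable property and prove our main counting lemma. Sections \ref{sec:long} and \ref{sec:short} treat the cases in which these hypergraphs have unbounded and bounded diameter. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}, and Theorem \ref{thm:spectrum} and Corollary \ref{cor:nojump} in Section \ref{sec:osc}.

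Throughout, $r\geq2$ is fixed, $\gamma=\gamma_r$ and $\rho=1/\gamma$. Since $(j!)^{1/j}$ is strictly increasing,
\begin{equation}\label{eq:rho}
j!\leq\rho^j\text{ for }1\leq j\leq r-1,\text{ with equality only for }j=r-1.
\end{equation}
Logarithms are natural, $[x^n]f$ is the coefficient of $x^n$ in $f$, and the \emph{generating function} of $\calH$ is $\sum_n|\calH_n|x^n/n!$. A \emph{path of length $\ell$} from $u$ to $v$ in a hypergraph is a sequence of edges $e_1,\dots,e_\ell$ in which consecutive edges meet, $u\in e_1$ and $v\in e_\ell$. Connectedness and distance in a set of vertices always refer to the edges contained in that set.

We write $M$ for the universe of a structure $\calM$, and $T_\calH$ for the universal theory whose models are the structures all of whose finite substructures lie in $\calH$. All types are quantifier-free. \textbf{In Sections \ref{sec:unstable}--\ref{sec:short}, $\calL$ has arity at most $r$ and no constant symbols, and $\calH$ is a hereditary $\calL$-property with arbitrarily large members.}

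\section{The extremal properties}\label{sec:extremal}

In this section we collect the estimates needed to compare other speeds with $B^r_n$ and $P^r_n$. The bounds on consecutive ratios will also allow us to handle constant symbols.

\begin{Lemma}\label{lem:bell}
Fix an integer $a\geq0$. The following hold for large $n$.
\begin{enumerate}
\item $B^r_n\geq n!/(\log n)^{2n}$.
\item $B^r_n\leq3n(\log n)^{-2/3}B^r_{n-1}$.
\item If $r\geq3$, then $B^{r-1}_{n-a}\geq B^r_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), let $m=\lceil\log n\rceil$ and $t=\lfloor n/m\rfloor$. There are at least $n!/(m!^{t+1}t!)$ partitions into $t$ parts of size $m$ and some singletons, and $t!\leq e^n$.

For (2), let $k$ denote the number of non-singleton parts of a partition, and set $K=n(\log n)^{-2/3}$. At most $(n^{1-1/r}+1)^n$ partitions have $k<n^{1-1/r}$. As there are at most $2^nn!$ ordered partitions of $[n]$, at most $2^nn!/\lfloor K\rfloor!$ partitions have $k>K$. By (1), at least half of the partitions counted by $B^r_n$ have $n^{1-1/r}\leq k\leq K$. Among these, at most $(K+1)B^r_{n-1}$ have $n$ in a part of size other than $r$, as we see by deleting $n$. If the part of $n$ has size $r$, delete $n$ and distribute the other $r-1$ elements among the remaining non-singleton parts. This can be done in $(k-1)^{r-1}$ ways, and each partition of $[n-1]$ arises at most $n^{r-1}$ times. Hence $B^r_n/2\leq(K+1+O(n^{1-1/r}))B^r_{n-1}$.

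For (3), let $t=\lceil\log n\rceil$ and $n'=n-a-t(r-1)$. Counting partitions with exactly $t$ parts of size $r-1$, and applying (2) $n-n'\geq 2t$ times, we obtain for some $c>0$
$$
B^{r-1}_{n-a}\geq\frac{(n-a)!}{(r-1)!^t\,t!}\cdot\frac{B^r_{n'}}{n'!}\geq n^{-a}\Big(\frac{c(\log n)^{4/3}}{t}\Big)^tB^r_n\geq B^r_n.\qedhere
$$
\end{proof}

The next lemma is a standard type of coefficient estimate.

\begin{Lemma}\label{lem:coeff}
Suppose $V(y)=\sum_{m\geq1}v_my^m$, where $v_1>0$ and the $v_m$ are nonnegative and eventually periodic with mean $\kappa>0$. Then $[y^n]e^{V(y)}=e^{(2+o(1))\sqrt{\kappa n}}$.
\end{Lemma}

\begin{proof}
We have $V(y)\sim\kappa/(1-y)$ as $y\to1^-$. For the upper bound, evaluate $e^{V(y)}y^{-n}$ at $y=1-\sqrt{\kappa/n}$.

If $d$ is the period, then coefficientwise $V(y)\geq v_1y+g(y)/(1-y^d)$, where $g$ is a polynomial with nonnegative coefficients and $g(1)=d\kappa$. Let $t=\lfloor\sqrt{\kappa n}\rfloor$ and $h=\lfloor(n-t\deg g)/d\rfloor$. The coefficients of $(g(y)/(1-y^d))^t/t!$ in degrees $n-d+1,\dots,n$ have sum at least
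$$
\frac{(d\kappa)^t}{t!}\binom{h+t-1}{t-1}\geq\frac{(d\kappa h)^t}{n\,t!^2}=e^{(2+o(1))\sqrt{\kappa n}}.
$$
The factor $e^{v_1y}$ supplies the missing degrees at a constant cost.
\end{proof}

For $m\geq r$, let $T_m$ be the subgraph of the block path induced on the first $m$ vertices of $Z_1,Z_2,\dots$. The members of $\calP^r$ are the disjoint unions of isolated vertices and copies of the $T_m$. Set $w_1=1$, $w_m=0$ for $1<m<r$, and $w_m=1/|\Aut(T_m)|$ for $m\geq r$. Then $\calP^r$ has generating function $\exp(\sum_mw_mx^m)$.

If $r=2$, then $w_m=1/2$ for $m\geq2$. Suppose $r\geq3$ and $m>r$, and write $m=k(r-1)+j(m)$ with $1\leq j(m)\leq r-1$. In $T_m$, the block $Z_1$ is the only $(r-1)$-set which lies in two edges and is contained in every edge it meets. Each block determines the next, so $1/w_m=(r-1)!^k\,j(m)!$. In both cases $w_m\rho^m$ is eventually periodic. Let $\kappa_r>0$ be its mean.

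\begin{Lemma}\label{lem:P}
We have $P^r_n=\gamma^nn!\,e^{(2+o(1))\sqrt{\kappa_rn}}$. If $r\geq3$, then $P^r_n\leq nP^r_{n-1}$ for large $n$.
\end{Lemma}

\begin{proof}
The first claim is Lemma \ref{lem:coeff} with $y=\gamma x$. For the second, let $u_n=P^r_n/n!$, the sum of $1/|\Aut(G)|$ over the isomorphism types in $\calP^r_n$. Replacing a largest component $T_m$ by $T_{m+1}$ is injective on isomorphism types with an edge, and multiplies the number of automorphisms by at most $r$. Thus $u_n=O(u_{n+1})$.

Differentiating the generating function gives $nu_n=\sum_{m\leq n}t_m$, where $t_m=mw_mu_{n-m}$. For fixed $m$, $t_m=O(u_n)$. For $m>r+1$ we have $w_{m-1}=j(m)w_m$, and if $j(m)=1$, then $j(m-1)\geq2$ and $t_m=O(t_{m-1})$. So there is $\delta>0$ such that for every fixed $m_0>r+1$, the terms with $m>m_0$ and $j(m)\geq2$ sum to at least $(\delta-o(1))nu_n$. Therefore
$$
(n-1)u_{n-1}\geq\sum_{m>m_0}\frac{m-1}mj(m)t_m\geq\Big(1-\frac1{m_0}\Big)(1+\delta-o(1))nu_n.
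$$
Taking $m_0$ large gives $u_{n-1}\geq u_n$ for large $n$.
\end{proof}

\section{Unstable properties}\label{sec:unstable}

A formula $\phi(\xbar,\ybar)$, possibly with parameters, has the \emph{order property} if some model of $T_\calH$ contains tuples $\abar_i,\bbar_i$, $i\in\mathbb Q$, such that for $i\neq j$, $\phi(\abar_i,\bbar_j)$ holds if and only if $i<j$. We call $\calH$ \emph{stable} if no atomic formula has the order property. In this section we show that a shortest witness to instability gives structures with few automorphisms.

\begin{Proposition}\label{prop:unstable}
Suppose $\calH$ is not stable. If $r\geq3$ or $\calH$ is a graph property, then $|\calH_n|\geq P^r_n$ for large $n$. If $r=2$, then $|\calH_n|\geq n!$ for large $n$.
\end{Proposition}

\begin{proof}
Among atomic and negated atomic formulas with parameters which have the order property, choose $\phi(\xbar,\ybar)$ with $p+q$ least, where $p=|\xbar|$ and $q=|\ybar|$. Let $A_0$ be its set of parameters. Then $p,q\geq1$ and $p+q+|A_0|\leq r$. By Ramsey's theorem and compactness, we may assume $(\abar_i\bbar_i)_{i\in\mathbb Q}$ is indiscernible over $A_0$. By minimality, no coordinate is constant in $i$, and neither $\abar_i$ nor $\bbar_i$ has a repeated entry. Hence tuples with different indices are disjoint from each other and from $A_0$.

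Suppose $r\geq3$. For $i\in[2t]$, let $\cbar_i=\abar_i$ if $i$ is odd and $\cbar_i=\bbar_i$ if $i$ is even. For suitable $t$ there is an $n$-element substructure $\calG$ consisting of $\cbar_1,\dots,\cbar_{2t}$ and a set $A$ of at most $3r$ further elements, which includes $A_0$, $\abar_0$, $\bbar_0$, $\abar_{2t+1}$ and $\bbar_{2t+1}$. Let $\sigma\in\Aut(\calG)$ fix $A$ pointwise. We show that $\sigma$ preserves each $\cbar_i$ as a set.

Fix an odd $i$. The formula $\phi(\sigma\abar_i,\bbar_j)$ is false for $j=0$ and true for $j=2t+1$. As $j$ increases through the non-integers, its value therefore changes from false to true at some $h$ such that $\cbar_h$ meets $\sigma\abar_i$. If some entries of $\sigma\abar_i$ were outside $\cbar_h$, we could treat them as parameters and use the indices in $(h-\frac12,h+\frac12)$ to obtain the order property with fewer variables. Thus $\sigma\abar_i$ lies in $\cbar_h$. The same argument applies to $\bbar_j$ for even $j$. As $\sigma$ is a bijection, it maps each $\cbar_i$ onto $\cbar_{\pi(i)}$ as a set, for some permutation $\pi$ of $[2t]$.

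Suppose $i$ is odd, $j$ is even and $\pi(i)<\pi(j)$. Obtain $\dbar$ from $\sigma\bbar_j$ by changing the index of each entry from $\pi(j)$ to $2t+1$. Using indiscernibility and $\sigma$ alternately,
$$
\phi(\sigma\abar_i,\sigma\bbar_j)\iff\phi(\sigma\abar_i,\dbar)\iff\phi(\abar_i,\dbar)\iff\phi(\abar_0,\sigma\bbar_j)\iff\phi(\abar_0,\bbar_j).
$$
The last formula is true, so $\phi(\abar_i,\bbar_j)$ holds and $i<j$. Exchanging $0$ and $2t+1$ shows that $\pi(i)>\pi(j)$ implies $i>j$. So $\pi$ is increasing, and is the identity. By \eqref{eq:rho}, $p!\,q!\leq(p+q-1)!\leq\rho^{p+q-1}$. Hence $|\Aut(\calG)|\leq n^{3r}\rho^{(1-1/r)n}$, and $|\calH_n|\geq n^{-3r}\rho^{n/r}\gamma^nn!$. Since $\rho>1$, this exceeds $P^r_n$ for large $n$.

Now suppose $r=2$, so $p=q=1$ and $A_0=\emptyset$. If $(a_1,a_2)$ and $(a_2,a_1)$ have different types, then $\{a_1,\dots,a_n\}$ is rigid and $|\calH_n|\geq n!$. Otherwise, as is always the case for graphs, the formula $\phi(a_0,x)\leftrightarrow\phi(a_1,x)$ holds of $a_i$ and fails of $b_i$ for $0<i<1$. Given an ordered partition of $[n-2]$, assign its elements distinct indices in $(0,1)$, increasing from each part to the next. Use $a$'s for the odd-numbered parts and $b$'s for the even-numbered parts, and give $a_0,a_1$ the labels $n-1,n$. The resulting member of $\calH_n$ determines which labels are $a$'s, and the relative order of each $a$ and each $b$. So it determines the ordered partition. There are $(1/\log2+o(1))^nn!$ ordered partitions of $[n-2]$, which for large $n$ exceeds both $n!$ and $P^2_n$.
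\end{proof}

\section{Stable properties and dependence hypergraphs}\label{sec:stable}

\textbf{In Sections \ref{sec:stable}--\ref{sec:short}, $\calH$ is stable.} In this section we define a notion of connectedness in models of $T_\calH$, and show that connected sets can be combined freely to give members of $\calH$.

\subsection{Preliminaries}

A \emph{pair} is an elementary extension $\calM\prec\calN$ of infinite models of $T_\calH$. Unless we say otherwise, types are over $M$ and are realized in elementary extensions of $\calM$. Boolean combinations of stable formulas are stable, so definability of types and symmetry \cite[Chapter 1, Section 2]{Pillay} take the following form.

\begin{Fact}\label{fact:def}
Suppose $\calM\prec\calN$ is a pair, $p=\tp(\abar/M)$ and $q=\tp(\bbar/M)$. Let $\phi(\xbar,\ybar)$ be a quantifier-free formula over $M$.
\begin{enumerate}
\item There is a quantifier-free formula $d_p\phi(\ybar)$ over $M$ such that $\phi(\abar,\mbar)\leftrightarrow d_p\phi(\mbar)$ holds for all $\mbar$ from $M$.
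\item If $\phi^*(\ybar,\xbar)=\phi(\xbar,\ybar)$, then $d_p\phi(\bbar)\leftrightarrow d_q\phi^*(\abar)$ holds.
\end{enumerate}
\end{Fact}

By elementarity, $d_p\phi$ is unique up to equivalence in $\calN$. We say $\abar$ and $\bbar$ are \emph{independent}, written $\abar\perp\bbar$, if $\phi(\abar,\bbar)\leftrightarrow d_p\phi(\bbar)$ holds for all such $\phi$. It suffices to check atomic $\phi$. Independence passes to subtuples and does not depend on enumerations, so we also apply it to finite sets. Independent subsets of $N\setminus M$ are disjoint.

Any two types $p,q$ have independent realizations in an elementary extension. Their joint type depends only on $p$ and $q$, and is denoted $p\otimes q$. This product is commutative by (2). It is associative because $p\otimes q$ is defined by the formulas $d_q(d_p\phi)$.

\begin{Definition}
The \emph{dependence hypergraph} of a pair $\calM\prec\calN$ has vertex set $N\setminus M$. Its \emph{edges} are the sets $X$ with $2\leq|X|\leq r$ which have no partition into two nonempty independent sets. Its components are the \emph{components over $M$}.
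\end{Definition}

\begin{Lemma}\label{lem:indep}
Disjoint finite sets $Y,Z\subseteq N\setminus M$ are independent if and only if no edge contained in $Y\cup Z$ meets both.
\end{Lemma}

\begin{proof}
The forward direction is clear. For the converse we may assume $Y,Z$ are nonempty and $|Y\cup Z|\leq r$, and we use induction on $|Y\cup Z|$. As $Y\cup Z$ is not an edge, it splits into nonempty sets $X_1\perp X_2$. By induction $Y\cap X_i\perp Z\cap X_i$. The type of $Y\cup Z$ is thus the product of the types of these four sets, and regrouping gives $Y\perp Z$.
\end{proof}

Consequently the type of a finite set is the product of the types of its components. Also, if $C$ is a component over $M$, $\ybar$ is a tuple from $C$ of type $p$, and $\phi$ is quantifier-free, then
\begin{equation}\label{eq:outside}
\phi(\ybar,\zbar)\leftrightarrow d_p\phi(\zbar)\quad\text{holds for all $\zbar$ from }N\setminus C.
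\end{equation}
For finite $X\subseteq N\setminus M$, let $\Aut(X/M)$ be the group of permutations of $X$ preserving types over $M$. Two finite sets are \emph{equivalent} if they have enumerations with the same type over $M$.

\subsection{Counting products}

For $S\subseteq N\setminus M$, let $c_m(S)$ be the number of types of enumerations of connected $m$-element subsets of $S$, and let $\tau(S)=c_1(S)+\dots+c_r(S)$. By Lemma \ref{lem:indep}, $\tau(S)$ counts the types of enumerated vertices and edges of $S$.

An \emph{$S$-product} is a type obtained by partitioning a finite set of variables, giving each part the type of an enumerated connected subset of $S$, and multiplying. The parts are the components of any realization, so the partition and the factors are determined by the product. Restrictions of $S$-products to fewer variables are again $S$-products. It will be important that the number of parameters in the next lemma is linear in $\tau(S)$.

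\begin{Lemma}\label{lem:count}
Suppose $\tau(S)$ is finite and $n\geq a\geq r2^r\tau(S)$. Then $|\calH_n|$ is at least the number of $S$-products in $n-a$ variables. That is,
$$
|\calH_n|\geq(n-a)!\,[x^{n-a}]\exp\Big(\sum_{m\geq1}c_m(S)\frac{x^m}{m!}\Big).
$$
\end{Lemma}

\begin{proof}
Let $Q$ consist of the types $p$ counted by $\tau(S)$, together with the types $p|_Y\otimes p|_Z$ for all partitions $Y,Z$ of the variables of $p$. Then $|Q|\leq2^r\tau(S)$. At most $|Q|$ atomic formulas are needed to distinguish the members of $Q$, so we may choose $A\subseteq M$ of size $a$ over which they remain distinct.

We show by induction on the number of variables that $S$-products $q,q'$ which agree over $A$ are equal. By induction they have the same restriction to every proper subset of the variables. This finishes the proof if there are more than $r$ variables. Otherwise, if one of $q,q'$ is connected, then both lie in $Q$, so they are equal. In the remaining case $q=q|_Y\otimes q|_Z$ and $q'=q'|_{Y'}\otimes q'|_{Z'}$ for two nontrivial partitions. Then each of $q,q'$ is the product of their common restrictions to $Y\cap Y'$, $Y\cap Z'$, $Z\cap Y'$ and $Z\cap Z'$.

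Now realize each $S$-product in $n-a$ variables, label the realization by $[n-a]$, and label $A$ in a fixed way. This gives distinct members of $\calH_n$.
\end{proof}

Using only factors of one size $m$, and fewer than $m$ singletons, we get in particular
\begin{equation}\label{eq:onesize}
\frac{|\calH_n|}{n!}\geq\frac{c_m(S)^t}{n^a\,m!^{t+1}\,t!},\qquad\text{where }t=\Big\lfloor\frac{n-a}m\Big\rfloor.
\end{equation}

\begin{Definition}
We say $\calH$ has \emph{bounded diameter} if there is $\ell$ such that for every pair, every finite connected subset of $N\setminus M$ has diameter at most $\ell$.
\end{Definition}

\section{Properties of unbounded diameter}\label{sec:long}

The goal of this section is the following exact bound.

\begin{Theorem}\label{thm:long}
If $\calH$ is stable and does not have bounded diameter, then $|\calH_n|\geq P^r_n$ for large $n$.
\end{Theorem}

We first show that long minimal connected sets have few symmetries. We then show that $\calH$ is much faster than $\calP^r$ unless these sets contain long, uniform copies of the block path. In that last case we compare $\calH_n$ with $\calP^r_n$ directly.

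\subsection{Threads}

A \emph{thread} from $u$ to $v\neq u$ is a finite set $S\subseteq N\setminus M$ which contains a path from $u$ to $v$, and is minimal with this property. So every such path in $S$ covers $S$. The \emph{length} of $S$ is the distance from $u$ to $v$ in $S$. If $\calH$ does not have bounded diameter, then there are arbitrarily long threads, as the pair varies. By taking a thread inside the first $\ell_0$ edges of a shortest path, we see that every thread of length at least $\ell_0$ contains one of length at least $\ell_0$ and size at most $r\ell_0$.

Fix a thread $S$ of length $\ell$ and a shortest path $e_1,\dots,e_\ell$ from $u$ to $v$ in $S$. With $d$ denoting distance in $S$, set
\begin{align*}
D_i&=\{x\in S:d(u,x)=i,\ d(x,v)=\ell-i\},\\
E_i&=\{x\in S:d(u,x)=i,\ d(x,v)=\ell-i+1\}.
\end{align*}
For $x\in e_i$ we have $d(u,x)\leq i$ and $d(x,v)\leq\ell-i+1$, so $e_i\subseteq D_{i-1}\cup E_i\cup D_i$. Since the $e_i$ cover $S$, the sets $D_i$ and $E_i$ partition $S$. Moreover $D_0=\{u\}$, $D_\ell=\{v\}$, $E_i\subseteq e_i$, and $e_i\cap e_{i+1}\subseteq D_i\subseteq e_i\cup e_{i+1}$ for $0<i<\ell$. Therefore $|E_i|\leq r-2$ and $|D_i|\leq2r-3$.

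Comparing distances from $u$ shows that every edge of $S$ lies in the union of at most three consecutive $e_i$. Thus $\tau(S)=O(\ell)$. Finally, for edges $e,f$ of $S$,
\begin{equation}\label{eq:cover}
\text{if $e$ meets $D_{i-1}$, $f$ meets $D_{i+1}$ and $e\cap f\neq\emptyset$, then }D_i\subseteq e\cup f,
\end{equation}
because $e,f$ are then the $i$-th and $(i+1)$-st edges of another shortest path.

\begin{Lemma}\label{lem:orbits}
Every orbit of the group of hypergraph automorphisms of $S$ fixing $u$ and $v$ has size at most $r-1$.
\end{Lemma}

\begin{proof}
An orbit $O$ of size at least $r$ must lie in some $D_i$ with $0<i<\ell$. Each of $e_i,e_{i+1}$ has at most $r-1$ points in $D_i$, so there are $x\in O\setminus e_i$ and $y\in O\setminus e_{i+1}$. Let $f$ be the image of $e_{i+1}$ under a member of the group sending $y$ to $x$. Then $f$ meets $D_{i+1}$ and $x\notin e_i\cup f$, so $e_i\cap f=\emptyset$ by \eqref{eq:cover}. Hence
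$$
f\cap D_i\subseteq D_i\setminus e_i\subsetneq e_{i+1}\cap D_i.
$$
This is impossible, as the first and last sets have the same size.
\end{proof}

\begin{Lemma}\label{lem:crude}
There is $c>0$, depending only on $r$, such that the following holds for large $n$. If there is a thread $S$ of length at least $n^{2/3}$ and size at most $2rn^{2/3}$, then $|\calH_n|\geq\gamma^nn!\,e^{c\sqrt{\tau(S)n}}$.
\end{Lemma}

\begin{proof}
Write $\tau=\tau(S)=O(n^{2/3})$. All constants in this proof depend only on $r$. A \emph{$k$-segment} is a set $X=e_{i+1}\cup\dots\cup e_{i+k}$. It has diameter exactly $k$. Its \emph{rim} is the set of $x\in X$ at distance at least $k-3$, in $X$, from some point of $X$. The rim contains the first three and last three of the edges $e_{i+1},\dots,e_{i+k}$, and is contained in the union of the first four and last four. So it has at most $8r$ points.

The rim contains $X\cap\{u,v\}$, and every point of $X$ lying in an edge of $S$ which leaves $X$. Thus an element of $\Aut(X/M)$ fixing the rim pointwise extends by the identity to a hypergraph automorphism of $S$ fixing $u$ and $v$. By Lemma \ref{lem:orbits} and \eqref{eq:rho},
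$$
|\Aut(X/M)|\leq C\rho^{|X|},\qquad\text{where }C=(8r)!.
$$
For $3\leq k\leq\ell/3$, every vertex and edge of $S$ lies in the rim of some $k$-segment. The rims of equivalent segments realize the same boundedly many types of enumerated vertices and edges. So there are at least $c_1\tau$ equivalence classes of $k$-segments, for a constant $c_1>0$.

Let $K=\lceil\lambda\sqrt{n/\tau}\rceil$, where $\lambda$ is a constant with $4rc_1\lambda^2\geq2C$, and let $t=\lfloor n/(4rK)\rfloor=\Theta(\sqrt{\tau n})$. For large $n$, $3\leq K\leq\ell/6$. There are at least $c_1\tau K$ classes of $k$-segments with $K\leq k\leq2K$, so we can choose $t$ distinct classes in at least $(c_1\tau K/t)^t\geq(2C)^t$ ways. Their total size is at most $n/2$.

Let $a=r2^r\tau$. Complete each choice to total size $n-a$ by adding a list of \emph{fillers}: some copies of $S$, at most one initial segment, and at most $r$ singletons. There are at most $f=O(n^{1/3})$ fillers. Each choice gives at least $(n-a)!\,\gamma^nC^{-t-f}$ $S$-products in which the fillers are marked and ordered. An $S$-product has at most $(n+1)^f$ such markings. By Lemma \ref{lem:count},
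$$
|\calH_n|\geq\gamma^nn!\,2^t\exp\big(-O((\tau+n^{1/3})\log n)\big).
$$
Since $1\leq\tau=O(n^{2/3})$, we have $(\tau+n^{1/3})\log n=o(\sqrt{\tau n})$.
\end{proof}

\subsection{Strips}

We now identify the threads for which Lemma \ref{lem:orbits} is close to sharp.

\begin{Definition}
A \emph{strip} is a sequence $Z_1,\dots,Z_K$ of disjoint $(r-1)$-subsets of $N\setminus M$, called its blocks, whose union $U$ has the following properties.
\begin{enumerate}
\item Every permutation of a block, extended by the identity, lies in $\Aut(U/M)$.
\item The edges of $U$ not contained in a block are exactly the \emph{links} $Z_i\cup\{z\}$, $z\in Z_{i+1}$.
\end{enumerate}
The type $q_i$ of $Z_iZ_{i+1}$ does not depend on how the two blocks are enumerated. The strip is \emph{uniform} if all the $q_i$ are equal.
\end{Definition}

\begin{Lemma}\label{lem:strips}
Suppose $\tau_0$ is fixed and there are arbitrarily long threads $S$ with $\tau(S)\leq\tau_0$. Then either $|\calH_n|\geq P^r_n$ for large $n$, or these threads contain arbitrarily long strips.
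\end{Lemma}

\begin{proof}
If $r=2$, a thread is an induced path, hence a strip. Assume $r\geq3$, and consider only threads with $\tau(S)\leq\tau_0$. Let $\Gamma$ be the stabilizer of $u$ and $v$ in $\Aut(S/M)$. Call an orbit $O$ of $\Gamma$ \emph{free} if $|O|=r-1$ and every permutation of $O$, extended by the identity, lies in $\Gamma$. Let $O^+$ be the union of the edges of $S$ meeting $O$. This set is $\Gamma$-invariant and lies within boundedly many consecutive $e_i$.

We claim there is a constant $\theta<1$ such that if $O$ is not free, then $\Gamma$ induces at most $\theta\rho^{|O^+|}$ permutations of $O^+$. If $|O|<r-1$, this follows from Lemma \ref{lem:orbits} and \eqref{eq:rho}. If $|O|=r-1$, it suffices to show that $\Gamma$ does not induce the full product of the symmetric groups on the orbits in $O^+$. If it did, then any permutation $\pi$ of $O$, extended by the identity, would agree on $O^+$ with a member of $\Gamma$. So $\pi$ would preserve the type of every vertex and edge of $S$, and would permute the edges. The type of a set of size at most $r$ is the product of the types of its components, which are vertices or edges. Hence $\pi\in\Gamma$ and $O$ is free, a contradiction.

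Suppose there is $K$ such that in every thread, any $K$ consecutive $e_i$ meet an orbit which is not free. Then a long thread has $\Omega(\ell)$ such orbits with the sets $O^+$ disjoint. So for some fixed $\delta>0$ and all long threads, $|\Aut(S/M)|\leq|S|^2|\Gamma|\leq(e^{-\delta}\rho)^{|S|}$. Apply \eqref{eq:onesize} with $m=|S|=\Theta(\sqrt n)$ and $c_m(S)=m!/|\Aut(S/M)|$. We get $|\calH_n|\geq\gamma^nn!\,e^{\delta n-o(n)}\geq P^r_n$.

Otherwise there are arbitrarily long runs of edges $e_i$ meeting only free orbits. Inside such a run, each $D_i$ is a union of free orbits of total size at most $2r-3$, so it is a single free orbit. For each such $i$, at least one of the following holds.
\begin{itemize}
\item[($L_i$)] Every edge of $S$ meeting $D_{i-1}$ and $D_i$ contains $D_i$.
\item[($R_i$)] Every edge of $S$ meeting $D_i$ and $D_{i+1}$ contains $D_i$.
\end{itemize}
Indeed, suppose $e$ and $f$ are counterexamples to ($L_i$) and ($R_i$). Applying a permutation of $D_i$ to $f$, we can make one of $e\cap D_i$ and $f\cap D_i$ contain the other. This contradicts \eqref{eq:cover}.

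As $2r-2>r$, no edge contains both $D_i$ and $D_{i+1}$. So ($R_i$) excludes ($L_{i+1}$), and therefore implies ($R_{i+1}$). After passing to half of the run and possibly exchanging $u$ and $v$, we may assume ($R_i$) holds throughout. The edges meeting $D_i$ and $D_{i+1}$ then have the form $D_i\cup\{z\}$, and every $z\in D_{i+1}$ occurs because $D_{i+1}$ is free. No edge meets $D_i$ and $D_j$ with $|i-j|\geq2$. Thus these $D_i$ form a strip.
\end{proof}

For uniform strips we cannot afford to lose the parameters used in Lemma \ref{lem:count}, so we argue without them. As in \cite{LT}, we write $x\sim y$ if transposing $x$ and $y$ is an automorphism of the structure under discussion.

\begin{Lemma}\label{lem:uniform}
If there are arbitrarily long uniform strips, then $|\calH_n|\geq P^r_n$ for large $n$.
\end{Lemma}

\begin{proof}
Fix a uniform strip with at least $2n$ blocks. Embed each $G\in\calP^r_n$ in the $r$-graph of links as an induced subgraph, leaving an unused block between any two components. The image $X$ carries an $\calL$-structure, which we pull back to a member of $\calH_n$.

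An injective $r$-tuple from the strip determines a partition $\pi$ of $[r]$, according to which entries share a block. If the tuple does not enumerate a link, then its type is the product of the types of its intersections with the blocks. By uniformity, its type over $\emptyset$ depends only on $\pi$. Call this type $\Phi(\pi)$. Let $q^+$ be the type over $\emptyset$ of $(Z_i,z)$ for $z\in Z_{i+1}$, and $q^-$ the corresponding type for $z\notin Z_i\cup Z_{i+1}$. Over $M$, these two tuples have different types, but corresponding proper subtuples have the same types. So they differ on an atomic formula involving all $r$ variables. Such a formula has no parameters, whence $q^+\neq q^-$.

If $\Phi$ is constant, as it is when $r=2$, then the $\calL$-structure determines the links. In this case we have an injection from $\calP^r_n$ to $\calH_n$.

Assume $\Phi$ is not constant, so $r\geq3$. There are a partition $\pi$ and $j\in[r]$ such that $\Phi(\pi)$ changes when $j$ is moved to a part by itself. Call a block \emph{full} if it is contained in $X$. For all but $n^{O(1)}$ choices of $G$, there are at least $2r+6$ full blocks. We show that in this case the $\calL$-structure on $X$ determines the set of pairs $(Z_i,z)$ forming links in $X$.

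First, each full block $Z$ is a $\sim$-class of $X$. Its elements are certainly equivalent. Given $x\in Z$ and $y\in X\setminus Z$, choose a tuple from $X$ with partition $\pi$ and $j$-th entry $x$. Place its other parts in full blocks which are neither equal nor adjacent to one another, to $Z$, or to the block of $y$. Neither this tuple nor the one obtained by replacing $x$ with $y$ enumerates a link, and their types differ. So $x\not\sim y$.

Next, suppose $Z_i$ is full, $Z_{i+1}$ is not, and $y\in Z_{i+1}\cap X$. As $q^+\neq q^-$, the $\sim$-class of $y$ lies in $Z_{i+1}\cap X$, and has fewer than $r-1$ elements. Thus a $\sim$-class $Y$ of size $r-1$ is either a full block or consists of isolated vertices. In the latter case all tuples $(Y,z)$ with $z\in X\setminus Y$ have the same type. It follows that the required pairs are exactly the pairs $(Y,z)$ of type $q^+$ such that $Y$ is a $\sim$-class of size $r-1$ and some $(Y,z')$ has type $q^-$.

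So apart from $n^{O(1)}$ exceptions, distinct $G$ give distinct members of $\calH_n$. If a component of a non-exceptional $G$ is a single edge, then $G$ gives at least $r$ distinct members, since any vertex of that edge can play the role of $z$. There are superpolynomially many such $G$, which makes up for the exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
If $\tau(S)$ tends to infinity with the length of the thread $S$, we are done by Lemmas \ref{lem:crude} and \ref{lem:P}. Otherwise, by Lemma \ref{lem:strips}, we may assume there are arbitrarily long strips whose unions $U$ satisfy $\tau(U)\leq\tau_0$, for a fixed $\tau_0$. By Lemma \ref{lem:uniform}, we may assume uniform strips have bounded length. Discarding initial blocks, we find such a strip with at least $n$ blocks and $q_1\neq q_2$.

Let $2r-2\leq m\leq n$. Each of the $m!\,w_m$ labelled copies of $T_m$ gives two types of connected subsets of $U$, one by starting at $Z_1$ and one by shifting this embedding to start at $Z_2$. These types are distinct because $q_1\neq q_2$. Each determines the labelled copy, through its edges of size $r$. Hence $c_m(U)\geq2\,m!\,w_m$. By Lemmas \ref{lem:count} and \ref{lem:coeff}, $|\calH_n|\geq\gamma^nn!\,e^{(2+o(1))\sqrt{2\kappa_rn}}$, which exceeds $P^r_n$ for large $n$.
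\end{proof}

\section{Properties of bounded diameter}\label{sec:short}

In this section $\calH$ is stable and has diameter bounded by $\ell$. We first dispose of the case in which components realize many types. In the remaining case we describe the members of $\calH$ by trees of bounded height, and prove the jump to $B^r_n$.

\begin{Definition}
We say $\calH$ is \emph{shallow} if it is stable, has bounded diameter, and there is $\tau_0$ with the following property. For every pair and every component $C$ over $M$, the tuples from $C$ of length at most $r$ realize at most $\tau_0$ types over $M$.
\end{Definition}

\begin{Proposition}\label{prop:types}
If $\calH$ is stable and has bounded diameter, but is not shallow, then there is $\delta>0$ such that $|\calH_n|\geq n^{\delta n}n!$ for large $n$.
\end{Proposition}

\begin{proof}
Let $k=\lfloor n^{1/(2r)}\rfloor$. Choose a component $C$ containing $k$ tuples of length at most $r$ with distinct types, and fix $c\in C$. The $j$-th tuple lies in a connected set $X_j\ni c$ of size at most $D=r^2\ell+1$. Let $S=\bigcup_jX_j$, so $\tau(S)\leq r(Dk)^r=O(\sqrt n)$.

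For each of the $\Omega(n^2)$ sets $J\subseteq[k]$ of size $4r$, the set $\bigcup_{j\in J}X_j$ is connected and has size at most $4rD$. It realizes boundedly many of our $k$ types, including those indexed by $J$. So each equivalence class arises from boundedly many $J$, and $c_m(S)=\Omega(n^2)$ for some $m\leq4rD$. Now \eqref{eq:onesize} gives $|\calH_n|/n!\geq n^{(1/m-o(1))n}$.
\end{proof}

\subsection{An upper bound for shallow properties}

The next definition adapts the tree-models of Ganian et al.\ \cite{GHNOO} to higher arity, and to subsets of a structure.

\begin{Definition}
Let $\calG$ be a finite $\calL$-structure, $X\subseteq G$, $k\geq1$ and $1\leq s\leq\infty$. A \emph{$(k,s)$-tree for $X$} is a structure on $X$ consisting of a colouring with $k$ colours and $k$ nested equivalence relations with classes of size at most $s$, such that the following holds. Any two tuples from $X$ of length at most $r$ with the same type in the tree have the same type in $\calG$ over $G\setminus X$.
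\end{Definition}

We need two ways to combine trees. For the second, let $A$ be a finite enumerated subset of an $\calL$-structure, and let $F$ be a partial function from pairs of types over $A$ to types over $A$, all in at most $r$ variables. Consider nonempty tuples $\ybar,\zbar$ outside $A$ such that $\ybar\zbar$ is injective and of length at most $r$. Call $(\ybar,\zbar)$ \emph{$F$-split} if
$$
\tp(\ybar\zbar/A)=F(\tp(\ybar/A),\tp(\zbar/A)).
$$
An \emph{$F$-edge} is a set of between $2$ and $r$ elements outside $A$ which cannot be enumerated by an $F$-split pair. An \emph{$F$-piece} is a component $X$ of the hypergraph of $F$-edges such that every pair as above, with $\ybar$ in $X$ and $\zbar$ outside $X$, is $F$-split.

\begin{Lemma}\label{lem:glue}
Let $\calG$ be a finite $\calL$-structure.
\begin{enumerate}
\item If $X,Y\subseteq G$ have $(k,s)$-trees, then $X\cup Y$ has a $(k',s)$-tree, where $k'$ depends only on $k$ and $r$.
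\item Any union of $F$-pieces, each of size at most $s$ and with a $(k,s)$-tree, has a $(k',s)$-tree, where $k'$ depends only on $k$, $r$, $|A|$ and $\calL$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), choose $R\subseteq Y$ of bounded size containing a realization of every type of length at most $r$ realized in the tree for $Y$. Take the disjoint union of the tree for $Y$ and the restriction to $X\setminus Y$ of the tree for $X$, using disjoint sets of colours. Refine the colour of each point of $X\setminus Y$ by its type over $R\cap X$ in the tree for $X$.

Suppose $\ubar\vbar$ and $\ubar'\vbar'$ have length at most $r$ and the same type in the new tree, with $\ubar,\ubar'$ in $X\setminus Y$ and $\vbar,\vbar'$ in $Y$. Let $\vbar^*$ in $R$ have the same type as $\vbar$ in the tree for $Y$. Then $\ubar\vbar$, $\ubar\vbar^*$, $\ubar'\vbar^*$ and $\ubar'\vbar'$ all have the same type in $\calG$ over $G\setminus(X\cup Y)$. The first and last steps use the tree for $Y$. The middle step uses the tree for $X$, treating the entries of $\vbar^*$ outside $X$ as parameters.

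For (2), let $W$ be the union. Take the disjoint union of the trees, and add the partition into pieces as a coarsest equivalence relation. In each piece, the type of a tuple of length at most $r$ in the tree determines its type over $A$. Record this function, for which there are boundedly many possibilities, in the colours of the points of the piece.

Consider an injective tuple $\ybar_1\dots\ybar_h\zbar$ of length at most $r$, with the $\ybar_i$ in distinct pieces and $\zbar$ outside $W\cup A$. By repeated application of $F$, its type over $A$ is determined by the types over $A$ of $\ybar_1,\dots,\ybar_h$ and $\zbar$. So the type of $\ybar_1\dots\ybar_h$ in the new tree determines its type over $G\setminus W$.
\end{proof}

Let $s(\calH)\in\{1,2,\dots,\infty\}$ be the supremum, over all pairs, of the sizes of the components.

\begin{Proposition}\label{prop:trees}
If $\calH$ is shallow and $s=s(\calH)$, then there is $k$ such that the universe of every $\calG\in\calH$ has a $(k,s)$-tree.
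\end{Proposition}

\begin{proof}
Suppose not, and choose $\calG_i\in\calH$ with no $(i,s)$-tree. Let $\calN$ be a nonprincipal ultraproduct of the $\calG_i$. A subset of $N$ is \emph{internal} if it is an ultraproduct of sets $X_i\subseteq G_i$. Recall that a countable family of internal sets with the finite intersection property has nonempty intersection. Call an internal set \emph{tame} if for some $k$, almost all $X_i$ have $(k,s)$-trees. Singletons are tame, and finite unions of tame sets are tame by Lemma \ref{lem:glue}(1). The set $N$ is not tame, and in particular is infinite. In the next three claims, $\calM\prec\calN$ is countable.

\smallskip
\noindent\emph{Claim 1. For each component $C$ over $M$, there are a finite $A\subseteq M$ and a function $F$ such that $C$ is an ultraproduct of $F$-pieces of size at most $s$. Moreover, $C$ is definable over $A\cup\{c\}$ for any $c\in C$.}

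The tuples from $C$ of length at most $r$ realize finitely many types $p$. Choose $A$ so that these types have distinct restrictions to $A$, and so that $d_p\phi$ is over $A$ for all parameter-free atomic $\phi$. Also include in $A$ parameters witnessing that $\ybar\not\perp\zbar$, for every splitting $\ybar\zbar$ of an edge of $C$. Finitely many suffice, as they depend only on the type of $\ybar\zbar$.

Let $F(p|_A,\tp(\zbar/A))$ be the type over $A$ of $\ybar\zbar$, where $\ybar$ realizes $p$ and $\ybar\perp\zbar$. This is well defined, since the $d_p\phi$ are quantifier-free over $A$. Every edge of $C$ is an $F$-edge. By \eqref{eq:outside}, every pair with $\ybar$ in $C$ and $\zbar$ outside $C\cup A$ is $F$-split. Thus $C$ is an $F$-piece, and it equals the balls of radius $\ell$ and $\ell+1$ about $c$ in the hypergraph of $F$-edges. These statements are first-order, so the claim follows from \L o\'s's theorem.

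\smallskip
\noindent\emph{Claim 2. Suppose $D$ is internal and not tame, and $D\setminus M$ is a union of components over $M$. Then one of these components is not tame.}

For each finite $A\subseteq M$, each $F$ and each $k$, let $W_i$ be the union of the $F$-pieces of $\calG_i$ which lie in $D_i$, have size at most $s$, and have $(k,s)$-trees. By Lemma \ref{lem:glue}(2), the ultraproduct of the $W_i$ is a tame subset of $D$. There are countably many such sets. If every component in $D$ were tame, then by Claim 1 these sets and the singletons of $D\cap M$ would cover $D$. Finitely many would suffice, making $D$ tame.

\smallskip
\noindent\emph{Claim 3. Suppose $C$ is a component over $M$, $\calM\prec\calM'\prec\calN$, and $M'$ meets $C$. Then $C\setminus M'$ is a union of components over $M'$.}

Let $\ybar$ be from $C\setminus M'$, let $\mbar$ be from $C\cap M'$, and let $p=\tp(\ybar\mbar/M)$. For atomic $\phi$, let $\psi(\zbar)$ be the definition of $\phi(\ybar,\mbar,\zbar)$ given by Fact \ref{fact:def} over $M'$. By \eqref{eq:outside}, $\psi$ agrees with $d_p\phi$ on tuples from $M'\setminus C$. Since $C$ is definable over $M'$, they agree on all tuples from $N\setminus C$. By \eqref{eq:outside} again, $\psi(\zbar)\leftrightarrow\phi(\ybar,\mbar,\zbar)$ holds for all $\zbar$ from $N\setminus C$. So $\ybar$ is independent over $M'$ from every tuple outside $C$, which proves the claim.

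\smallskip
Starting with $D=N$, the three claims give countable models $\calM_0\prec\calM_1\prec\dots\prec\calN$ and non-tame components $C_j$ over $M_j$, such that $M_{j+1}$ meets $C_j$ and $C_{j+1}\subseteq C_j\setminus M_{j+1}$. The set $C_\omega=\bigcap_jC_j$ is nonempty. Let $\calM_\omega=\bigcup_j\calM_j\prec\calN$.

Tuples from $C_\omega$ of length at most $r$ realize at most $\tau_0$ types over each $M_j$, hence at most $\tau_0$ types over $M_\omega$. Choose $j_0$ so that the definitions of these types, for parameter-free atomic formulas, are over $M_{j_0}$. The same formulas define their restrictions to $M_j$ for every $j\geq j_0$. A finite tuple outside $C_\omega$ lies outside $C_j$ for some $j\geq j_0$, so by \eqref{eq:outside} these definitions are correct on it. Thus no edge over $M_{j_0}$ meets both $C_\omega$ and its complement. But $C_{j_0}$ is connected and $\emptyset\neq C_\omega\subsetneq C_{j_0}$, a contradiction.
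\end{proof}

\begin{Corollary}\label{cor:upper}
If $\calH$ is shallow, then $(|\calH_n|/n!)^{1/n}\to0$. If moreover $s=s(\calH)$ is finite, then $|\calH_n|\leq n^{(1-1/s+o(1))n}$.
\end{Corollary}

\begin{proof}
A member of $\calH_n$ is determined by a $(k,s)$-tree on $[n]$ and one of boundedly many functions from types in the tree to $\calL$-types. Let $f_0(x)=kx$ and $f_{i+1}=e^{f_i}-1$. The number of trees is at most $n!\,[x^n]f_{k+1}$. As $f_{k+1}$ is entire, the first claim follows. If $s$ is finite, the coarsest relation has at least $n/s$ classes, so it can be chosen in at most $2^nn!/\lceil n/s\rceil!$ ways. There are then $2^{O(n)}$ choices for the rest of the tree.
\end{proof}

\subsection{A lower bound for shallow properties}

Here we show that large components force speed at least $B^r_n$. As in Section \ref{sec:long}, there is room to spare except in the most symmetric case.

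\begin{Proposition}\label{prop:bell}
If $\calH$ is shallow and $s(\calH)=\infty$, then $|\calH_n|\geq B^r_n$ for large $n$.
\end{Proposition}

\begin{proof}
Lemma \ref{lem:count} applies to every component with the same constant $a=r2^r\tau_0$. Call a finite set $X$ \emph{symmetric} if $\Aut(X/M)$ contains all permutations of $X$.

Suppose first that there are arbitrarily large connected symmetric sets. Take one, $X$, with $|X|\geq n$, and let $j$ be the least size of an edge in $X$. All $j$-subsets of $X$ are edges, so all subsets of size at least $j$ are connected. If $j<r$, then Lemmas \ref{lem:count} and \ref{lem:bell}(3) give $|\calH_n|\geq B^j_{n-a}\geq B^{r-1}_{n-a}\geq B^r_n$.

If $j=r$, let $p$ be the type of an element of $X$. For each partition counted by $B^r_n$, realize the corresponding $X$-product. An $r$-set not inside a part contains no edge, so it has type $p^{\otimes r}$. An $r$-set inside a part has a different type, with the same restrictions to $r-1$ variables. The two types differ on an atomic formula involving all $r$ variables, and hence no parameters. So the $\calL$-structure on the realization determines the partition, and $|\calH_n|\geq B^r_n$.

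Now suppose connected symmetric sets have bounded size, and let $X$ be connected of large size $m$. If $\Aut(X/M)$ contained the alternating group, then all injective $r$-tuples from $X$ would have the same type, and $X$ would be symmetric. For $m\geq5$, a subgroup of the symmetric group of degree $m$ which does not contain the alternating group has index at least $m$. Hence $c_m(X)\geq m$.

Inside a component, a connected proper subset can be enlarged by adding at most $r-1$ vertices. We may therefore choose $X$ so that $me^m=\Theta(n)$. Then $t=\lfloor(n-a)/m\rfloor=\Theta(e^m)$. By \eqref{eq:onesize} and Stirling's formula,
$$
\log\frac{|\calH_n|}{n!}\geq t(\log m-\log m!-\log t)-O(\log^2n)\geq-n\log m+\tfrac12t\log m-O(t).
$$
On the other hand, evaluating $\sum_nB_nx^n/n!=\exp(e^x-1)$ at $x=m$ gives $\log(B_n/n!)\leq-n\log m+O(t)$. Thus $|\calH_n|\geq B_n\geq B^r_n$ for large $n$.
\end{proof}

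\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section we assemble the cases and restore the constant symbols.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The four cases are mutually exclusive by Lemmas \ref{lem:bell}(1) and \ref{lem:P}. Call $\calH$ \emph{slow} if $|\calH_n|\leq n^{(1-\epsilon)n}$ for some $\epsilon>0$ and all large $n$. By Theorem \ref{thm:LT}, a slow property is in case (1) or (2). It therefore suffices to show that every property is slow, or in case (3), or in case (4).

Assume first that $\calL$ has no constants. We may assume $\calH$ has arbitrarily large members. If $\calH$ is not shallow, then one of Proposition \ref{prop:unstable}, Theorem \ref{thm:long} and Proposition \ref{prop:types} applies. Each gives case (4), and with $r=2$ each gives the bound $P^2_n$ for graph properties. If $\calH$ is shallow, then by Corollary \ref{cor:upper} and Proposition \ref{prop:bell}, it is slow when $s(\calH)<\infty$ and in case (3) when $s(\calH)=\infty$.

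Now allow constants. Let $\calL'$ have a relation symbol for each atomic $\calL$-formula with at least one free variable, up to renaming variables. This language is finite, has arity at most $r$, and has no constants. Let $\eta$ range over the finitely many isomorphism types of $\calL$-structures in which every element is named by a constant, and let $c(\eta)$ be the size of $\eta$. Take the members of $\calH$ whose constants form a copy of $\eta$, and pass to the $\calL'$-structure on their remaining elements. This gives a hereditary $\calL'$-property $\calH^\eta$, and
$$
|\calH_n|=\sum_\eta\frac{n!}{(n-c(\eta))!}\,|\calH^\eta_{n-c(\eta)}|.
$$
By Lemmas \ref{lem:bell}(2) and \ref{lem:P}, both $f(n)=B^r_n$ and $f(n)=\min\{n!,P^r_n\}$ satisfy $f(n)\leq nf(n-1)$ for large $n$. So either lower bound passes from any $\calH^\eta$ to $\calH$. Being slow and having $(|\calH_n|/n!)^{1/n}\to0$ each pass to $\calH$ if they hold for all $\calH^\eta$. This completes the proof.
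\end{proof}

\section{Growth constants and oscillation}\label{sec:osc}

In this section we construct the examples for Theorem \ref{thm:spectrum} and Corollary \ref{cor:nojump}. No logic is needed, and all properties are hereditary properties of $r$-graphs. We begin by decorating the block path to obtain any prescribed limit.

\begin{Proposition}\label{prop:limit}
For every $\alpha\in[\gamma,\infty]$ there is a property $\calQ$ with $(|\calQ_n|/n!)^{1/n}\to\alpha$.
\end{Proposition}

\begin{proof}
For the endpoints, use $\calP^r$ and the class of all $r$-graphs. Otherwise let $x_0=1/\alpha$, so $0<\gamma x_0<1$. A \emph{gadget} is a rooted connected $r$-graph with at most $K$ vertices. Let $g(x)$ be $1$ plus the generating function of the gadgets. There are $2^{\Omega(m^2)}$ connected $r$-graphs on $[m]$, so $g(x_0)\to\infty$ as $K\to\infty$. We may thus fix $K$ and $\theta\in(0,1]$ with
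$$
(\gamma x_0)^{r-1}g(x_0)^\theta=1.
$$
Call $i\in\mathbb Z$ \emph{active} if $\lfloor(i+1)\theta\rfloor>\lfloor i\theta\rfloor$. An interval of $h$ integers contains at most $\lceil\theta h\rceil$ active ones. It has one of at most $h+1$ patterns of active positions, as the pattern starting at $i$ depends only on the position of $i\theta$ modulo $1$ among $0,-\theta,\dots,-h\theta$.

Consider the $r$-graphs obtained from the block path by adding, at each active $i$, at most one new gadget together with the edge $Z_i\cup\{y\}$, where $y$ is its root. Let $\calQ$ consist of their finite induced subgraphs.

A connected member of $\calQ$ with more than $K$ vertices consists of $h\geq1$ consecutive whole blocks, some gadgets attached to active ones, and part of the next block. So the generating function of the connected members is coefficientwise at most a polynomial plus
$$
e^x\sum_{h\geq1}(h+1)(\gamma x)^{(r-1)h}g(x)^{\lceil\theta h\rceil}.
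$$
This converges for $0\leq x<x_0$. Exponentiating, we see that $\calQ$ has upper growth constant at most $\alpha$.

Conversely, the labelled decorations of $Z_0,\dots,Z_{h-1}$ have generating function $f_h(x)=(\gamma x)^{(r-1)h}g(x)^{\lfloor\theta h\rfloor}$. A decoration is determined by its $r$-graph together with $Z_0$ and $Z_{h-1}$. Indeed, $Z_{i+1}$ consists of those $z$ such that $Z_i\cup\{z\}$ is an edge and the component of $z$ meets $Z_{h-1}$ after $Z_i$ is deleted. So each labelled $r$-graph is counted only polynomially often.

We have $f_h(x_0)\geq1/g(x_0)$. The terms of $f_h(x_0)$, once normalized, give the distribution of a sum of $O(h)$ bounded independent variables, with mean $\mu h+O(1)$ for a constant $\mu>0$. Choose $h$ so that this mean is $n-n^{2/3}+O(1)$. By Chebyshev's inequality, $[x^m]f_h=\Omega(\alpha^m/n)$ for some $m$ with $n-2n^{2/3}\leq m\leq n$. Adding $n-m$ isolated vertices gives
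$$
|\calQ_n|\geq\frac{n!\,\alpha^m}{(n-m)!\,n^{O(1)}}=\alpha^nn!\,e^{o(n)}.\qedhere
$$
\end{proof}

To produce oscillation we impose local conditions at a rapidly increasing sequence of scales, a method introduced in \cite{BBW2} and also used in \cite{LT}.

\begin{Proposition}\label{prop:osc}
Suppose $\epsilon>0$ and $(\gamma+\epsilon)^nn!\leq f(n)\leq n^{(1+o(1))n}$ for large $n$. Then there is a property $\calO$ with lower growth constant $\gamma$ such that $|\calO_n|>f(n)$ for infinitely many $n$, and $|\calO_n|\leq\max\{f(n),n^{O(1)}f(n-1)\}$ for all large $n$.
\end{Proposition}

\begin{proof}
Let $\calS$ consist of the $r$-graphs in which each component belongs to $\calP^r$ after the deletion of at most one edge. This property contains $\calP^r$, and has at most $(1+n^r)P^r_n$ connected members on $[n]$. So both its growth constants equal $\gamma$. Its members have maximum degree at most $r+1$.

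For $N\geq r(r+2)$, let $\calR^N\supseteq\calS$ consist of the $r$-graphs whose induced subgraphs on at most $N$ vertices all lie in $\calS$. These also have maximum degree at most $r+1$. Hence $|\calR^N_n|\leq n^{O(1)}|\calR^N_{n-1}|$, uniformly in $N$.

Fix $N$. In $T_n$, mark one vertex in every $N$-th block, discard fewer than $r$ marks, and add a perfect matching of new edges on the rest. Distinct marks are at distance at least $N$ in $T_n$, so a connected set of at most $N$ vertices contains at most one new edge. The result therefore lies in $\calR^N$. There are $n^{\Omega(n)}$ matchings and $n!\,2^{-O(n)}$ labellings of $T_n$. Each labelled $r$-graph arises at most $2^{O(n)}$ times, since it has $O(n)$ edges. Thus $|\calR^N_n|>f(n)$ for large $n$.

Choose $N_1\geq r(r+2)$ so that $|\calS_n|\leq f(n)$ for all $n\geq N_1$. Given $N_i$, let $n_i>N_i$ be least with $|\calR^{N_i}_{n_i}|>f(n_i)$, and set $N_{i+1}=n_i+1$. Let $\calO$ consist of the members of $\calR^{N_i}$ with at most $n_i$ vertices, for all $i$. Then $\calO$ is hereditary and contains $\calS$. For $N_i\leq n\leq n_i$ we have $\calO_n=\calR^{N_i}_n$, and in particular $\calO_{N_i}=\calS_{N_i}$. All three conclusions follow.
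\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{thm:main} and Lemma \ref{lem:P}. Assume (3). For $\alpha=\beta=0$, use the edgeless $r$-graphs. Otherwise take $\calQ$ from Proposition \ref{prop:limit}, which suffices if $\alpha=\beta$. If $\alpha<\beta$, apply Proposition \ref{prop:osc} with $f(n)=\beta^nn!$, or with $f(n)=(\log n)^nn!$ when $\beta=\infty$. Then $\calO$ has growth constants $\gamma$ and $\beta$, so $\calQ\cup\calO$ has growth constants $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nojump}]
Let $K=\lim\log f(n)/(n\log n)$. If $K=1$, use Proposition \ref{prop:osc}. Otherwise we use \cite[Theorem 1.5]{LT}. For any $c\geq1/(r-1)$ and $\epsilon'>1/c$, it gives a hereditary property of $r$-graphs whose speed is $n^{(c(r-1)+o(1))n}$ along one infinite sequence of $n$, and at least $2^{n^{r-\epsilon'}}$ along another. If $1<K<\infty$, choose $1<c(r-1)<K$ and $1/c<\epsilon'<r-1$. If $K=\infty$, choose $c$ large and $1/c<\epsilon'<\epsilon$.
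\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. T. Baldwin and S. Shelah, \emph{Second-order quantifiers and the complexity of theories}, Notre Dame J. Formal Logic \textbf{26} (1985), 229--303.

\bibitem{BBW1} J. Balogh, B. Bollob\'as and D. Weinreich, \emph{The speed of hereditary properties of graphs}, J. Combin. Theory Ser. B \textbf{79} (2000), 131--156.

\bibitem{BBW2} J. Balogh, B. Bollob\'as and D. Weinreich, \emph{The penultimate rate of growth for graph properties}, European J. Combin. \textbf{22} (2001), 277--289.

\bibitem{BBW3} J. Balogh, B. Bollob\'as and D. Weinreich, \emph{A jump to the Bell number for hereditary graph properties}, J. Combin. Theory Ser. B \textbf{95} (2005), 29--48.

\bibitem{BNW} O. Bernardi, M. Noy and D. Welsh, \emph{On the growth rate of minor-closed classes of graphs}, arXiv:0710.2995.

\bibitem{BBH} B. Bodor, S. Braunfeld and J. E. Hanson, \emph{Labelled growth rates of $\omega$-categorical structures and applications in choiceless set theory}, arXiv:2509.12656.

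\bibitem{BL} S. Braunfeld and M. C. Laskowski, \emph{Existential characterizations of monadic NIP}, arXiv:2209.05120.

\bibitem{GHNOO} R. Ganian, P. Hlin\v en\'y, J. Ne\v set\v ril, J. Obdr\v z\'alek and P. Ossona de Mendez, \emph{Shrub-depth: capturing height of dense graphs}, Log. Methods Comput. Sci. \textbf{15} (2019), no. 1.

\bibitem{Lach} A. H. Lachlan, \emph{$\aleph_0$-categorical tree-decomposable structures}, J. Symbolic Logic \textbf{57} (1992), 501--514.

\bibitem{LT} M. C. Laskowski and C. A. Terry, \emph{Jumps in speeds of hereditary properties in finite relational languages}, J. Combin. Theory Ser. B \textbf{154} (2022), 93--135; arXiv:1803.10575.

\bibitem{Mah} N. M\"ahlmann, \emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO}, arXiv:2501.13903.

\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

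\bibitem{SZ} E. R. Scheinerman and J. Zito, \emph{On the size of hereditary classes of graphs}, J. Combin. Theory Ser. B \textbf{61} (1994), 16--39.

\bibitem{Terry} C. Terry, \emph{$\mathrm{VC}_\ell$-dimension and the jump to the fastest speed of a hereditary $\calL$-property}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3111--3126.

\end{thebibliography}

\end{document}
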